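\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\hh}{\mathcal H}
\newcommand{\nor}[1]{\lVert#1\rVert}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newcommand{\sm}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Reproducing subgroups: a short proof]{Reproducing subgroups of $Sp(2,\R)$:\\ a short proof via Bessel vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberti, De Mari, De Vito and Mantovani found all the groups $G=\Sigma\rtimes H$ in the class $\E_2$ on which the metaplectic representation has an admissible vector. We give a short proof of their theorem. The groups in question are the non-unimodular ones with $\dim\Sigma\le2$ and $\dim G\le4$. The main step holds on every connected non-unimodular Lie group: if the Bessel vectors of a representation are dense, then an admissible vector exists. We also recover the Calder\'on equations that describe all the admissible vectors.
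\end{abstract}

\subjclass[2020]{42C40, 43A32, 43A65}
\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of Alberti, De Mari, De Vito and Mantovani \cite{II}. That theorem is about the class $\E_2$ of subgroups $G=\Sigma\rtimes H$ of $Sp(2,\R)$ made of a space $\Sigma$ of symmetric matrices and a connected linear group $H$. It lists, up to conjugation, the members of the class that are \emph{reproducing}, meaning that some \emph{admissible} vector $\eta\in L^2(\R^2)$ satisfies
\begin{equation}\label{adm}
\int_G|\scal{f}{U_g\eta}|^2\,dg=\nor{f}^2\qquad\text{for all }f,
\end{equation}
where $U$ is the metaplectic representation restricted to $G$. The list is recovered in Proposition~\ref{not} and Theorem~\ref{main}.

The proof in \cite{II} rests on the theory of De Mari and De Vito \cite{DD}, which decomposes $U$ as a direct integral of induced representations by means of two disintegrations of measures. The families are then examined one at a time, and three groups with non-compact stabilizers require separate constructions. Our idea is to replace \eqref{adm} by an inequality. Call $\eta$ a \emph{Bessel vector} if the left-hand side of \eqref{adm} is at most a constant times $\nor f^2$. For every group on the list, after a conjugation in three cases, one estimate shows that bounded functions of small support are Bessel vectors (Lemma~\ref{bessel}). On a connected non-unimodular Lie group, a dense set of Bessel vectors can always be assembled into one admissible vector (Theorem~\ref{assemble}). Thus $U$ is never decomposed and the stabilizers of the dual action play no part. Besides Plancherel's theorem on $\R^n$ and the spectral theorem, we use only the algebraic list of conjugacy classes from \cite{I}, which is also the starting point of \cite{II}.

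The result closest to Theorem~\ref{assemble} is due to F\"uhr \cite{F}. He used non-abelian Plancherel theory to show that every subrepresentation of the regular representation of a non-unimodular group has an admissible vector, provided that the regular representation is of type~I. Boyer, Nowak and Pap \cite{BNP} reduced the two-dimensional groups in the list to a single model and observed that F\"uhr's theory applies to it. We borrow two devices. Shrinking the pieces of a vector by means of the modular function comes from \cite{F,FM,LWWW}. Normalizing a frame operator by functional calculus is classical, see \cite{GW} and its references. What we add is the use of a single one-parameter subgroup to make the pieces orthogonal. This takes the place of Plancherel theory and needs no type~I hypothesis.

Section~\ref{notation} contains the notation and one Plancherel identity. Section~\ref{BV} treats Bessel vectors, and Section~\ref{RG} proves the classification. In Section~\ref{AV}, on which nothing else depends, we describe all the admissible vectors.

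\section{Notation and known results}\label{notation}

\subsection{Reproducing groups}
Let $G$ be a connected Lie group with left Haar measure $dg$, and put $\delta(g)=\det\Ad(g)$. Then $G$ is unimodular if and only if $\delta\equiv1$, and
\[
\rho_aF(g)=\delta(a)^{-1/2}F(ga)
\]
defines a unitary representation $\rho$ of $G$ on $L^2(G)$. Let $U$ be a strongly continuous unitary representation of $G$ on a separable Hilbert space $\hh$, and write
\[
V_\eta f(g)=\scal{f}{U_g\eta},\qquad f,\eta\in\hh .
\]
Thus $\eta$ is a Bessel vector if $V_\eta:\hh\to L^2(G)$ is bounded, and is admissible if $V_\eta$ is an isometry. The Bessel vectors form a linear subspace. From the definitions, for $a\in G$ and for every bounded self-adjoint $T$ commuting with $U$,
\begin{equation}\label{rules}
V_{\delta(a)^{-1/2}U_a\eta}=\rho_aV_\eta,\qquad V_{T\eta}=V_\eta T .
\end{equation}
A subgroup $G$ of $Sp(d,\R)$ is reproducing if the metaplectic representation $\mu$, restricted to $G$, has an admissible vector. This property is invariant under conjugation: if $\eta$ is admissible for $G$, then $\mu_w\eta$ is admissible for $wGw^{-1}$ with the transported Haar measure.

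\subsection{The class $\E$}
Let $\Sigma\neq\{0\}$ be a vector space of symmetric $d\times d$ matrices. Let $H$ be a nontrivial connected Lie subgroup of $GL(d,\R)$ such that $\Sigma$ is invariant under $\sigma\mapsto{}^th^{-1}\sigma h^{-1}$ for all $h\in H$. We identify $\sigma\in\Sigma$ and $h\in H$ with the symplectic matrices
\[
\begin{bmatrix}I&0\\ \sigma&I\end{bmatrix},\qquad
\begin{bmatrix}h&0\\0&{}^th^{-1}\end{bmatrix}.
\]
The class $\E_d$ consists of the groups $G=\Sigma\rtimes H$ that they generate. We put $n=\dim\Sigma$, fix a basis $\sigma_1,\dots,\sigma_n$ of $\Sigma$, and identify $u\in\R^n$ with $\sum u_i\sigma_i$. If the elements of $G$ are written in the order $g=hu$, then $dg=dh\,du$ is a left Haar measure, where $dh$ is a left Haar measure of $H$.

\subsection{The representation $U$}
Up to phase factors, which do not affect \eqref{adm}, the restriction of $\mu$ to $G$ is the unitary representation on $L^2(\R^d)$ given by (see \cite{Fol})
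\[
U_hf(x)=(\det h)^{-1/2}f(h^{-1}x),\qquad U_uf(x)=e^{2\pi i\,u\cdot\Phi(x)}f(x),
\]
where $\Phi:\R^d\to\R^n$ has components $\Phi_i(x)=\frac12\scal{\sigma_ix}{x}$.

For $\varphi\in L^1(\R^d)$, let $\Phi_*\varphi$ be the image of the finite measure $\varphi\,dx$ under $\Phi$. We denote by $\nor{\Phi_*\varphi}_2$ the $L^2$ norm of its density, with the value $\infty$ if it has no density in $L^2(\R^n)$. The function $u\mapsto\scal{U_h^{-1}f}{U_u\eta}$ is the Fourier transform of $\Phi_*(\bar\eta\,U_h^{-1}f)$. Hence Plancherel's theorem gives the following identity in $[0,\infty]$, which also appears in \cite{DD}:
\begin{equation}\label{planch}
\nor{V_\eta f}^2=\int_H\nor{\Phi_*(\bar\eta\,U_h^{-1}f)}_2^2\,dh,\qquad f,\eta\in L^2(\R^d).
\end{equation}

\section{Bessel vectors}\label{BV}

We first locate, in any non-unimodular group, a dilation and a line of translations like those of the affine group.

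\begin{lemma}\label{affine}
Let $G$ be a connected non-unimodular Lie group. There exist $a\in G$, a positive number $\lambda\ne1$ and a one-parameter subgroup $(b_t)$ such that
\[
\delta(a)>1,\qquad ab_ta^{-1}=b_{\lambda t},\qquad \delta(b_t)=1,
\]
and $b_t$ leaves every compact set as $t\to\infty$.
\end{lemma}

\begin{proof}
Choose $Y$ in the Lie algebra with $\tr\ad Y>0$, and an eigenvalue $r+is$ of $\ad Y$ with $r>0$. Take $\tau>0$ with $\tau s\in2\pi\mathbb Z$ and put $a=\exp\tau Y$. Then $\delta(a)>1$, and $\Ad(a)$ has the real eigenvalue $\lambda=e^{\tau r}>1$. Let $Z$ be a real eigenvector for it and put $b_t=\exp tZ$, so that $ab_ta^{-1}=b_{\lambda t}$. The operator $\ad Z$ is similar to $\lambda\ad Z$, hence nilpotent. It is not zero, since $[Y,Z]=0$ would give $\Ad(a)Z=Z$. So $\Ad(b_t)$ is a non-constant polynomial in $t$ with determinant $1$.
\end{proof}

\begin{theorem}\label{assemble}
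Let $U$ be a strongly continuous unitary representation of a connected non-unimodular Lie group $G$ on a separable Hilbert space $\hh$. If the Bessel vectors are dense in $\hh$, then $U$ has an admissible vector.
\end{theorem}

\begin{proof}
Take $a$, $\lambda$, $b_t$ as in Lemma~\ref{affine}. By Stone's theorem, $\rho_{b_t}=\int e^{2\pi it\omega}\,dE(\omega)$ for a spectral measure $E$ on $\R$. As $t\to\infty$ we have $\scal{\rho_{b_t}F}{F}\to0$ for compactly supported $F$, hence for all $F\in L^2(G)$. This and the relation $ab_ta^{-1}=b_{\lambda t}$ give
\begin{equation}\label{spec}
E(\{0\})=0,\qquad \rho_aE(B)\rho_a^{-1}=E(\lambda^{-1}B)\quad\text{for Borel }B\subset\R .
\end{equation}
We say that a Bessel vector $\xi$ is \emph{localized} if the range of $V_\xi$ lies in the range of $E(B)$ for some compact $B\subset\R\setminus\{0\}$.

\smallskip\noindent
\emph{Step 1: there are localized vectors $\xi_j$ such that $\bigcap_j\ker V_{\xi_j}=\{0\}$.}
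For a Bessel vector $\xi$ and $\psi\in C_c^\infty(\R\setminus\{0\})$ put $\xi^\psi=\int\overline{\hat\psi(t)}\,U_{b_t}\xi\,dt$. By \eqref{rules} and Fourier inversion,
\[
V_{\xi^\psi}=\int\hat\psi(t)\,\rho_{b_t}V_\xi\,dt=\Bigl(\int\psi\,dE\Bigr)V_\xi ,
\]
so $\xi^\psi$ is localized. Let $\xi$ run over a countable dense set of Bessel vectors, and $\psi$ over a countable family with no common zero in $\R\setminus\{0\}$. Enumerate the vectors $\xi^\psi$ as $(\xi_j)$. If $V_{\xi_j}f=0$ for all $j$, then $V_\xi f=E(\{0\})V_\xi f=0$ for each $\xi$ in the dense set. Since $V_\xi f$ is continuous, $\scal f\xi=0$, and so $f=0$.

\smallskip\noindent
\emph{Step 2: there are localized vectors $\eta_k$ such that $\sum_k\nor{V_{\eta_k}f}^2=\nor f^2$ for all $f$.}
Rescale the $\xi_j$ so that $\sum\nor{V_{\xi_j}}^2\le1$, and put $S=\sum V_{\xi_j}^*V_{\xi_j}$. Then $0\le S\le I$, and $S$ is injective by Step~1. By the left invariance of $dg$, $S$ commutes with $U$. For $m\ge0$ let $P_m$ be the spectral projection of $S$ for the interval $(2^{-m-1},2^{-m}]$, so that $\sum P_m=I$. The operator $T_m=S^{-1/2}P_m$ is bounded, self-adjoint and commutes with $U$. By \eqref{rules} the vectors $T_m\xi_j$ are localized, and
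\[
\sum_{m,j}\nor{V_{T_m\xi_j}f}^2=\sum_m\scal{ST_mf}{T_mf}=\sum_m\nor{P_mf}^2=\nor f^2 .
\]
Enumerate them as $(\eta_k)$.

\smallskip\noindent
\emph{Step 3: summation.}
Let $B_k\subset\R\setminus\{0\}$ be a compact set that localizes $\eta_k$. Choose successively integers $p_k$ so large that the sets $\lambda^{-p_k}B_k$ are pairwise disjoint and $\delta(a)^{-p_k/2}\nor{\eta_k}\le2^{-k}$. The series
\[
\eta=\sum_k\delta(a)^{-p_k/2}\,U_a^{p_k}\eta_k
\]
converges in $\hh$, and \eqref{rules} gives $V_\eta f=\sum_k\rho_a^{p_k}V_{\eta_k}f$ pointwise on $G$. By \eqref{spec}, the $k$th term lies in the range of $E(\lambda^{-p_k}B_k)$. The terms are therefore mutually orthogonal, and $\nor{V_\eta f}^2=\sum_k\nor{V_{\eta_k}f}^2=\nor f^2$.
\end{proof}

In the class $\E_d$ the hypothesis of Theorem~\ref{assemble} is easy to check.

\begin{lemma}\label{bessel}
Let $\Sigma\rtimes H\in\E_d$, and let $X\subset\R^d$ be an open set of full measure such that:
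\begin{enumerate}[\rm(a)]
\item $\sigma x\ne0$ for all $x\in X$ and all nonzero $\sigma\in\Sigma$;
\item $H$ is a closed subgroup of a Lie group $L\subset GL(d,\R)$ that acts simply transitively on each connected component of $X$.
\end{enumerate}
Then the Bessel vectors are dense in $L^2(\R^d)$.
\end{lemma}

\begin{proof}
Fix $x_0\in X$. The gradients $\sigma_ix_0$ of the $\Phi_i$ are independent by (a). So $\Phi$ extends to a system of coordinates $(\Phi,z)$ on a neighbourhood of a closed ball $W\subset X$ centred at $x_0$. If $\varphi\in L^2$ is supported in $W$, the density of $\Phi_*\varphi$ is obtained by passing to these coordinates and integrating $z$ over a bounded set. By Cauchy--Schwarz, $\nor{\Phi_*\varphi}_2^2\le c\nor\varphi^2$, with $c$ independent of $\varphi$. Hence, if $|\eta|\le\mathbf 1_W$, identity \eqref{planch} gives
\[
\nor{V_\eta f}^2\le c\int_H\int_{hW}|f(x)|^2\,dx\,dh
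=c\int_{\R^d}|f(x)|^2\,\bigl|\{h\in H:x\in hW\}\bigr|\,dx ,
\]
where $|\cdot|$ denotes left Haar measure on $H$. By (b), $W=Cx_0$ with $C\subset L$ compact, and $x\in h_0W\cap hW$ forces $h_0^{-1}h\in CC^{-1}$. So the set in the last integral is contained in a left translate of the compact set $H\cap CC^{-1}$, and $\eta$ is a Bessel vector. As $x_0$ varies, these functions $\eta$ span a dense subspace.
\end{proof}

\section{Reproducing groups}\label{RG}

We recall the conjugacy classes in $\E_2$, with the labels of \cite{I,II}. Put
\[
R_t=\sm{\cos t}{\sin t}{-\sin t}{\cos t},\qquad A_t=\sm{\cosh t}{\sinh t}{\sinh t}{\cosh t},
\]
and, with $u$ and $v$ ranging over $\R$,
\begin{align*}
\Sigma_1&=\{\sm u00u\},&\Sigma_2&=\{\sm u00{-u}\},&\Sigma_3&=\{\sm u000\},\\
\Sigma_1^\perp&=\{\sm uvv{-u}\},&\Sigma_2^\perp&=\{\sm uvvu\},&\Sigma_3^\perp&=\{\sm 0vvu\}.
\end{align*}

\begin{theorem}[{\cite[Theorem~2.1 of the arXiv version]{I}}]\label{list}
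Each group in $\E_2$ with $\dim\Sigma\le2$ is conjugate in $Sp(2,\R)$ to exactly one of the groups $\Sigma\rtimes H$ below. Here $r,s,t$ range over $\R$, the first digit of a label is $\dim G$, and $\alpha=\infty$ stands for $H=\{R_t\}$ or $H=\{A_t\}$.
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllll}
 &$\Sigma$&$h\in H$&&$\delta(h)$\\ \hline
(2.1)&$\Sigma_1$&$e^tR_{\alpha t}$&$\alpha\in[0,\infty]$&$e^{-2t}$ ($1$ if $\alpha=\infty$)\\
(2.2)&$\Sigma_2$&$e^tA_{\alpha t}$&$\alpha\in[0,\infty]$&$e^{-2t}$ ($1$ if $\alpha=\infty$)\\
(2.3)&$\Sigma_3$&$\sm10t1$&&$1$\\
(2.4)&$\Sigma_3$&$e^t\sm10t1$&&$e^{-2t}$\\
(2.5)&$\Sigma_3$&$\diag(e^{\alpha t},e^{(\alpha+1)t})$&$\alpha\in[-1,0]$&$e^{-2\alpha t}$\\ \hline
(3.1)&$\Sigma_1$&$e^tR_s$&&$e^{-2t}$\\
(3.2)&$\Sigma_2$&$e^tA_s$&&$e^{-2t}$\\
(3.3)&$\Sigma_3$&$\diag(e^t,e^s)$&&$e^{-2t}$\\
(3.4)&$\Sigma_3$&$\sm{e^t}0s{e^t}$&&$e^{-2t}$\\
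(3.5)&$\Sigma_3$&$\sm{e^{\alpha t}}0s{e^{(\alpha+1)t}}$&$\alpha\in\R$&$e^{(1-2\alpha)t}$\\
(3.6)&$\Sigma_1^\perp$&$e^tR_{\alpha t}$&$\alpha\in[0,\infty]$&$e^{-4t}$ ($1$ if $\alpha=\infty$)\\
(3.7)&$\Sigma_2^\perp$&$e^tA_{\alpha t}$&$\alpha\in[0,\infty]$&$e^{-4t}$ ($1$ if $\alpha=\infty$)\\
(3.8)&$\Sigma_3^\perp$&$\sm1t01$&&$1$\\
(3.9)&$\Sigma_3^\perp$&$e^t\sm1t01$&&$e^{-4t}$\\ \hline
(4.1)&$\Sigma_3$&$\sm{e^t}0s{e^r}$&&$e^{r-3t}$\\
(4.2)&$\Sigma_1^\perp$&$e^tR_s$&&$e^{-4t}$\\
(4.3)&$\Sigma_2^\perp$&$e^tA_s$&&$e^{-4t}$\\
(4.4)&$\Sigma_3^\perp$&$\sm{e^{\alpha t}}s0{e^{(\alpha+1)t}}$&$\alpha\in[-1,0]$&$e^{-4(\alpha+1)t}$\\ \hline
(5.1)&$\Sigma_3^\perp$&$\sm{e^t}s0{e^r}$&&$e^{-4r}$
\end{tabular}
\end{center}
\medskip

We have added the last column. Since $\delta=1$ on $\Sigma$, it decides unimodularity. Each entry is the determinant of $\sigma\mapsto{}^th^{-1}\sigma h^{-1}$ on $\Sigma$ times that of $\Ad(h)$ on the Lie algebra of $H$. The first factor is $e^{-2nt}$ for $h=e^tR_s$ or $h=e^tA_s$. It is $h_{11}^{-2}$ on $\Sigma_3$ and $h_{11}^{-1}h_{22}^{-3}$ on $\Sigma_3^\perp$. The second factor is $h_{22}/h_{11}$ in (3.5) and (4.1), and $h_{11}/h_{22}$ in (4.4) and (5.1). In the other cases $H$ is abelian and the second factor is $1$.

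We begin with the negative results. The first two are due to De Mari and De Vito \cite{DD}, and we include their short proofs.

\begin{prop}\label{not}
A group $G\in\E_2$ is not reproducing in each of these cases:
\begin{enumerate}[\rm(i)]
\item $G$ is unimodular;
\item $\dim\Sigma=3$;
\item $G$ is the group {\rm(5.1)}.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that $\eta$ is admissible. The unitary operator $Df(x)=2f(2x)$ commutes with every $U_h$, and $D^{-1}U_uD=U_{u/4}$. So $V_{D\eta}f(hu)=\scal{D^{-1}f}{U_hU_{u/4}\eta}$, whence $\nor{V_{D\eta}\eta}^2=4^n\nor\eta^2$. On the other hand $|V_{D\eta}\eta(g)|=|V_\eta D\eta(g^{-1})|$. If $dg$ is invariant under inversion, this gives $\nor{V_{D\eta}\eta}^2=\nor{D\eta}^2=\nor\eta^2$, which is impossible because $\eta\ne0$.

(ii) The set $\Phi(\R^2)$ is negligible in $\R^3$. Thus $\nor{\Phi_*\varphi}_2$ is always $0$ or $\infty$, and by \eqref{planch} so is $\nor{V_\eta f}$.

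(iii) Here $\Phi(x)=(x_2^2/2,\,x_1x_2)$ is injective on the half-plane $P=\{x_2>0\}$, with Jacobian $x_2^2$, and $P$ is an orbit of $H$. Put $\theta(x)=|\eta(x)|^2/x_2^2$. If $f$ is supported in $P$, then \eqref{planch} reads
\[
\nor{V_\eta f}^2=\int_H\int_P|U_h^{-1}f(x)|^2\theta(x)\,dx\,dh
=\int_P|f(x)|^2\Bigl(\int_H\theta(h^{-1}x)\,dh\Bigr)dx .
\]
By left invariance the inner integral is constant on $P$, so we may evaluate it at $x=(0,1)$. In the coordinates $h=\diag(e^t,e^r)\sm1s01$ we have $dh=dt\,dr\,ds$, while $h^{-1}x=e^{-r}(-s,1)$ does not depend on $t$. Hence the inner integral is $0$ or $\infty$, and so is $\nor{V_\eta f}$.
\end{proof}

There are no other obstructions.

\begin{theorem}[\cite{II}]\label{main}
A group $G=\Sigma\rtimes H\in\E_2$ is reproducing if and only if it is non-unimodular, $\dim\Sigma\le2$ and $\dim G\le4$. Equivalently, every reproducing group in $\E_2$ is conjugate to exactly one of the following groups, all of which are reproducing.
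\begin{itemize}
\item Dimension two: {\rm(2.1)} and {\rm(2.2)} with $\alpha\in[0,\infty)$; {\rm(2.4)}; {\rm(2.5)} with $\alpha\in[-1,0)$.
\item Dimension three: {\rm(3.1)--(3.4)}; {\rm(3.5)} with $\alpha\ne1/2$; {\rm(3.6)} and {\rm(3.7)} with $\alpha\in[0,\infty)$; {\rm(3.9)}.
\item Dimension four: {\rm(4.1)--(4.3)}; {\rm(4.4)} with $\alpha\in(-1,0]$.
\end{itemize}
\end{theorem}

\begin{proof}
These are precisely the groups of the table with $\delta\not\equiv1$ and $\dim G\le4$. By Theorem~\ref{list} and Proposition~\ref{not}, it remains to show that they are reproducing. By Theorem~\ref{assemble}, it is enough to verify the hypotheses of Lemma~\ref{bessel}.

We first change the representatives of (3.4), (3.5) and (4.1), as is done in \cite{II} for the first two. Conjugation by the symplectic map $w(x_1,x_2,y_1,y_2)=(y_2,x_1,-x_2,y_1)$ sends $\sm u000\in\Sigma_3$ and $\sm10s1\in H$ to the elements $\sm000u$ and $\sm0{-s}{-s}0$ of $\Sigma_3^\perp$. It sends $\diag(h_{11},h_{22})$ to $\diag(h_{22}^{-1},h_{11})$. So each of these groups becomes $\Sigma_3^\perp\rtimes H'$, with $H'$ a closed connected group of diagonal matrices.

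Now take $L$ and $X$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
groups&$L$&$X$\\ \hline
(2.1), (3.1), (3.6), (4.2)&$\{e^tR_s\}$&$x\ne0$\\
(2.2), (3.2), (3.7), (4.3)&$\{e^tA_s\}$&$x_1^2\ne x_2^2$\\
(2.5), (3.3), (3.4), (3.5), (4.1)&$\{\diag(e^t,e^s)\}$&$x_1x_2\ne0$\\
(2.4)&$\bigl\{\sm{e^t}0s{e^t}\bigr\}$&$x_1\ne0$\\
(3.9), (4.4)&$\bigl\{\sm{e^{pt}}s0{e^t}\bigr\}$&$x_2\ne0$
\end{tabular}
\end{center}
\medskip
In the last row, $p=1$ for (3.9) and $p=\alpha/(\alpha+1)$ for (4.4). In every row the homogeneous factor is closed in $L$, and $L$ acts simply transitively on the components of $X$, so (b) holds. As for (a), the nonzero elements of $\Sigma_1$, $\Sigma_2$ and $\Sigma_1^\perp$ are invertible. A nonzero element of $\Sigma_2^\perp$, $\Sigma_3$ or $\Sigma_3^\perp$ can annihilate $x$ only if $x_1^2=x_2^2$, $x_1=0$ or $x_2=0$, respectively.
\end{proof}

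\begin{remark}
The sixteen entries of Theorem~\ref{main} are, in order, the items (2D.1)--(4D.4) of \cite{II}. In the arXiv version of that paper, item (2D.3) is misprinted as the unimodular group (2.3). The group treated in its proof, and listed in \cite{BNP}, is (2.4).
\end{remark}

\section{Admissible vectors}\label{AV}

The admissible vectors of each group are also determined in \cite{II}. We show that they can be read off from \eqref{planch}, with one computation for each value of $n$. The groups (3.4), (3.5) and (4.1) are taken in the conjugated form used above, so they have $n=2$.

Both computations end with the same observation. Let $\Omega$ and $B$ be $\sigma$-finite measure spaces, $\Lambda$ a countable set, and $(e_j):\Omega\times B\to\ell^2(\Lambda)$ a measurable map. Then
\begin{equation}\label{ortho}
\int_\Omega\int_B\Bigl|\sum_jv_j(\omega)\overline{e_j(\omega,b)}\Bigr|^2db\,d\omega=\nor v^2
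\qquad\text{for all }v\in L^2(\Omega;\ell^2(\Lambda))
\end{equation}
if and only if the functions $e_j(\omega,\cdot)$ are orthonormal in $L^2(B)$ for almost every $\omega$. Sufficiency is Parseval's identity. For necessity, take $v$ to be the indicator of a set of finite measure times a finitely supported vector with complex rational entries, and polarize.

\subsection{Groups with $n=2$}
In the coordinates $(u,v)$, the Jacobian $J=|\det D\Phi|$ equals $|x|^2$, $|x_1^2-x_2^2|$ and $x_2^2$ for $\Sigma_1^\perp$, $\Sigma_2^\perp$ and $\Sigma_3^\perp$, respectively. Put $\Gamma=\{\pm I,\pm\sm0110\}$ for $\Sigma_2^\perp$, and $\Gamma=\{\pm I\}$ otherwise. The group $\Gamma$ commutes with $H$, preserves $J$ and acts freely on $\{J\ne0\}$, where its orbits are the fibers of $\Phi$.

\begin{prop}
A function $\eta\in L^2(\R^2)$ is admissible if and only if, for almost every $x$,
\[
\int_H\frac{\eta(h^{-1}\gamma x)\,\overline{\eta(h^{-1}\gamma'x)}}{J(h^{-1}x)}\,dh=\delta_{\gamma\gamma'},\qquad\gamma,\gamma'\in\Gamma .
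\]
\end{prop}

\begin{proof}
For every fundamental domain $\Omega$ of $\Gamma$ in $\{J\neq0\}$, a change of variables gives $\nor{\Phi_*\varphi}_2^2=\int_\Omega|\sum_\gamma\varphi(\gamma x)|^2J(x)^{-1}dx$. Fix $\Omega$, use this formula in \eqref{planch} with the fundamental domain $h^{-1}\Omega$, and replace $x$ by $h^{-1}x$. We obtain
\[
\nor{V_\eta f}^2=\int_\Omega\int_H\Bigl|\sum_\gamma f(\gamma x)\overline{\eta(h^{-1}\gamma x)}\Bigr|^2\frac{dh}{J(h^{-1}x)}\,dx .
\]
Now apply the criterion for \eqref{ortho} with $v_\gamma(x)=f(\gamma x)$.
\end{proof}

\subsection{Groups with $n=1$}
In the remaining cases $H$ is abelian and $\Phi(hx)=\delta(h)^{-1}\Phi(x)$. Write $H=\{h_t\}\times K$, where $(h_t)$ is a one-parameter subgroup with $\delta(h_t)=e^{-t}$ and $K=\ker\delta|_H$. Normalize $dk$ so that $dh=dt\,dk$. Let $M_\pm$ be the curves $\Phi=\pm1$; the second may be empty. The map $(t,m)\mapsto h_tm$ is a diffeomorphism of $\R\times(M_+\cup M_-)$ onto $\{\Phi\ne0\}$, and in these coordinates $dx=\det(h_t)\,dt\,dm$ for a smooth positive measure $dm$. Put
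\[
f_t^\pm(m)=\det(h_t)^{1/2}f(h_tm),\qquad m\in M_\pm .
\]
This identifies $L^2(\R^2)$ with $\bigoplus_\pm L^2(\R;L^2(M_\pm))$. Moreover $(U_{h_s}^{-1}f)^\pm_t=f^\pm_{t+s}$ and $(U_kf)^\pm_t=\pi_kf^\pm_t$, where $\pi_k\varphi(m)=(\det k)^{-1/2}\varphi(k^{-1}m)$.

The representation $\pi$ on $L^2(M_\pm)$ is a multiple of the regular representation of $K$. Indeed, $K$ is trivial if $\dim G=2$. It acts simply transitively on the circle $M_+$ in (3.1), on both branches of each hyperbola $M_\pm$ in (3.2), and on the four half-lines of $M_+\setminus\{x_2=0\}$ in (3.3). So the Fourier transform on $K$, or the expansion in an orthonormal basis if $K$ is trivial, gives a unitary map
\[
L^2(M_\pm)\to L^2(\widehat K;\ell^2(\Lambda_\pm)),\qquad\varphi\mapsto\bigl(\hat\varphi(\kappa,j)\bigr)_{j\in\Lambda_\pm},
\]
which turns $\pi_k$ into multiplication by $\overline{\kappa(k)}$. Here $\widehat K$ carries the measure dual to $dk$.

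\begin{prop}
A function $\eta\in L^2(\R^2)$ is admissible if and only if, for each sign and almost every $\kappa\in\widehat K$,
\[
\int_\R\hat\eta^\pm_t(\kappa,j)\,\overline{\hat\eta^\pm_t(\kappa,l)}\,e^{-t}\,dt=\delta_{jl},\qquad j,l\in\Lambda_\pm .
\]
\end{prop}

\begin{proof}
The density of $\Phi_*(\bar\eta f)$ at $\pm e^t$ is $e^{-t}\scal{f^\pm_t}{\eta^\pm_t}$. Hence \eqref{planch}, a translation in $s$ and Plancherel's theorem on $K$ give
\begin{align*}
\nor{V_\eta f}^2&=\sum_\pm\int_\R\int_\R\int_K|\scal{f^\pm_s}{\pi_k\eta^\pm_t}|^2\,dk\,e^{-t}dt\,ds\\
&=\sum_\pm\int_{\R\times\widehat K}\int_\R\Bigl|\sum_j\hat f^\pm_s(\kappa,j)\overline{\hat\eta^\pm_t(\kappa,j)}\Bigr|^2e^{-t}dt\,ds\,d\kappa .
\end{align*}
Apply the criterion for \eqref{ortho} with $\Omega=\R\times\widehat K$, separately for each sign.
\end{proof}

\end{document}
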